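\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Rset}{\mathbf R}
\newcommand{\Hs}{\mathbf R_+^n}
\newcommand{\Bd}{\partial\mathbf R_+^n}
\newcommand{\Cbest}{\mathscr C^+_{n,\lambda,p}}

\begin{document}

\title[Reversed Hardy--Littlewood--Sobolev inequality on $\Hs$]
{The reversed Hardy--Littlewood--Sobolev inequality on the half space $\Hs$ via H\"older's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the reversed Hardy--Littlewood--Sobolev inequality of Ng\^o and Nguyen on the half space $\Hs$, in the full range of exponents. The proof consists of one normalization and one application of H\"older's inequality in each variable. It yields an explicit constant, which is optimal up to a factor depending only on the power in the kernel. The same normalization also leads to a short proof, without rearrangement, that extremal functions exist.
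\end{abstract}

\maketitle

\section{Introduction}

The Hardy--Littlewood--Sobolev (HLS) inequality \cite{HL28,Sob38} bounds the integral $\iint f(x)|x-y|^\lambda g(y)\,dx\,dy$ from above by a multiple of $\|f\|_p\|g\|_r$ when $-n<\lambda<0$ and the exponents $p,r>1$ are compatible with scaling. Its sharp form is due to Lieb \cite{Lie83}. When $\lambda$ is positive and $p,r<1$, the bound goes in the opposite direction. On the whole space this was proved by Dou and Zhu through a Marcinkiewicz-type interpolation theorem; see also \cite{Bec15,NN17a}.

\begin{theorem}[see \cite{DZ15}]\label{thmWhole}
If $\lambda>0$ and $p,r\in(0,1)$ obey $1/p+1/r=2+\lambda/n$, then there is $C>0$ such that
\[
\int_{\Rset^n}\int_{\Rset^n} f(x)|x-y|^\lambda g(y)\,dx\,dy\geqslant C\|f\|_{L^p(\Rset^n)}\|g\|_{L^r(\Rset^n)}
\]
whenever $f\in L^p(\Rset^n)$ and $g\in L^r(\Rset^n)$ are nonnegative.
\end{theorem}

This note is about the analogue in which one function lives on a half space and the other on its boundary. For negative $\lambda$ that setting was studied in \cite{DZ15h}, and the reversed inequality is the main result of Ng\^o and Nguyen \cite[Theorem 3]{NN17}.

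We first fix notation. Let $\Hs=\{y=(y',y_n)\in\Rset^{n-1}\times\Rset: y_n>0\}$ and identify $\Bd$ with $\Rset^{n-1}$. The letter $x$ stands for a point of $\Bd$ and $y$ for a point of $\Hs$. For nonnegative measurable functions $f$ on $\Bd$ and $g$ on $\Hs$ we put
\[
I(f,g)=\int_{\Hs}\int_{\Bd} f(x)|x-y|^\lambda g(y)\,dx\,dy\in[0,+\infty].
\]
We write $\|h\|_s=(\int h^s)^{1/s}$, the integral being taken over the domain of $h$. Finally, let
\[
A=\Big(\int_{\Bd}(1+|x|^\lambda)^{-\frac p{1-p}}dx\Big)^{\frac{1-p}p},\qquad
B=\Big(\int_{\Hs}(1+|y|^\lambda)^{-\frac r{1-r}}dy\Big)^{\frac{1-r}r}.
\]
Here is the theorem of Ng\^o and Nguyen, with the constant that our proof supplies.

\begin{theorem}\label{thmMain}
Let $n\geqslant2$, $\lambda>0$ and $p,r\in(0,1)$ be related by
\begin{equation}\label{eqCond}
\frac{n-1}n\,\frac1p+\frac1r-\frac\lambda n=2-\frac1n.
\end{equation}
Then there is a largest constant $\Cbest$ such that
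\begin{equation}\label{eqMain}
I(f,g)\geqslant\Cbest\,\|f\|_p\|g\|_r
\end{equation}
for all nonnegative $f\in L^p(\Bd)$ and $g\in L^r(\Hs)$, and $\Cbest\geqslant 1/(4AB)>0$.
\end{theorem}

Several approaches are known. The proof in \cite{NN17} decomposes $f$, $g$ and the kernel by the layer cake formula, estimates the resulting triple integral case by case, and concludes with the reversed H\"older and Jensen inequalities. Chen, Lu and Tao \cite{CLT19} treat a weighted version by means of reversed Hardy inequalities. On the whole space, Huang and Tang \cite{HT26} handle general weights with a lemma that separates the masses of $f^p$ and $g^r$, followed by a dyadic decomposition. An unpublished preprint of Zhu with a short proof of a reversed HLS inequality is listed in \cite{NN17}; we have not seen it.

The works closest to ours rest on the moment inequality of Carlson \cite{Car34} and Levin \cite{Lev48}. Its use for reversed HLS inequalities is due to Carrillo, Delgadino, Dolbeault, Frank and Hoffmann \cite{CDDFH19}, who combined it with symmetric decreasing rearrangement in the case $f=g$ on $\Rset^n$. Guo, Pu and Xia \cite{GPX26} recently obtained a family of inequalities containing \eqref{eqMain}. Their method has three ingredients: rearrangement, a pointwise lower bound for the potential of the rearranged function, and the Carlson--Levin inequality.

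We keep only the last ingredient, in its most elementary form, which is H\"older's inequality with the weight $1+|x|^\lambda$. This device is classical and goes back to Hardy's proof of Carlson's inequality \cite{Har36}. What we add is the following observation. The symmetries of \eqref{eqMain} allow us to assume that $\int f=\int g=I(f,g)=1$. Then $I(f,g)$ is an average of the moments of $f$ about the points $y$, and also an average of the moments of $g$ about the points $x$. Since the moment inequality holds about \emph{every} point, $\|f\|_p$ and $\|g\|_r$ can be bounded separately. No rearrangement, pointwise analysis of a potential, decomposition or duality is needed.

Little is lost in this argument. For $\lambda\leqslant2$, the next result shows that our constant is within a factor $4$ of the best one, whatever $n$, $p$ and $r$ are.

\begin{proposition}\label{propUpper}
Under the hypotheses of Theorem \ref{thmMain}, $\Cbest\leqslant\max\{1,2^{\lambda-2}\}/(AB)$.
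\end{proposition}

We then turn to the case of equality. That the best constant is attained was proved in \cite[Theorem 4]{NN17} by rearrangement, a non-vanishing lemma and Helly's theorem. Our normalization replaces these tools by weak compactness in a Lebesgue space.

\begin{theorem}\label{thmExist}
Under the hypotheses of Theorem \ref{thmMain}, there are nonnegative functions $f$ and $g$ with $\|f\|_p=\|g\|_r=1$ and $I(f,g)=\Cbest$.
\end{theorem}

For a different rearrangement-free existence proof, concerning a related inequality with vertical weights and conformal exponents, see \cite{DHM23}. The other topics of \cite{NN17}, namely the symmetry and classification of extremal functions and the logarithmic limit, are not revisited here.

\section{Normalization and H\"older's inequality: Proof of Theorem \ref{thmMain}}\label{secMain}

Set $\lambda_1=(n-1)(1/p-1)>0$ and $\lambda_2=n(1/r-1)>0$. Condition \eqref{eqCond} says exactly that
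\[
\lambda=\lambda_1+\lambda_2 .
\]
In particular $\lambda>\lambda_1$ and $\lambda>\lambda_2$, that is, $\lambda p/(1-p)>n-1$ and $\lambda r/(1-r)>n$. Hence $A$ and $B$ are finite.

\medskip
\noindent\textbf{Step 1}. \textit{Normalization.}
Call $(f,g)$ \emph{admissible} if both functions are nonnegative, bounded, of bounded support and not zero almost everywhere. For such a pair $0<I(f,g)<+\infty$. By truncation and monotone convergence, it suffices to consider admissible pairs, and the best constant in \eqref{eqMain} is the infimum over them of
\[
Q(f,g)=\frac{I(f,g)}{\|f\|_p\|g\|_r}.
\]
Multiplying $f$ and $g$ by positive constants does not change $Q$, so we may assume $\int f=\int g=1$. Now replace $f(x)$ by $t^{n-1}f(tx)$ and $g(y)$ by $t^ng(ty)$, where $t>0$. This preserves $\int f$ and $\int g$, and multiplies $I(f,g)$, $\|f\|_p$ and $\|g\|_r$ by $t^{-\lambda}$, $t^{-\lambda_1}$ and $t^{-\lambda_2}$, respectively. Thus $Q$ is again unchanged, and a suitable $t$ gives
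\begin{equation}\label{eqNorm}
\int_{\Bd}f\,dx=\int_{\Hs}g\,dy=I(f,g)=1 .
\end{equation}

\medskip
\noindent\textbf{Step 2}. \textit{Separate bounds for $f$ and $g$.}
For $s\in(0,1)$, $h\geqslant0$ and $w>0$, H\"older's inequality applied to $h^s=(hw)^sw^{-s}$ gives
\begin{equation}\label{eqHolder}
\|h\|_s\leqslant\Big(\int w^{-\frac s{1-s}}\Big)^{\frac{1-s}s}\int hw .
\end{equation}
We take $w=1+|x-y|^\lambda$, first as a function of $x$ and then as a function of $y$. Since $|x-y|\geqslant|x-y'|$, and since both $\Bd$ and $\Hs$ are invariant under horizontal translations, we obtain
\begin{align*}
\|f\|_p&\leqslant A\int_{\Bd}f(x)(1+|x-y|^\lambda)\,dx\quad\text{for every }y\in\Hs,\\
\|g\|_r&\leqslant B\int_{\Hs}g(y)(1+|x-y|^\lambda)\,dy\quad\text{for every }x\in\Bd .
\end{align*}
Integrate the first line against $g(y)\,dy$ and the second against $f(x)\,dx$. By \eqref{eqNorm} and Tonelli's theorem,
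\[
\|f\|_p\leqslant2A,\qquad\|g\|_r\leqslant2B .
\]
Therefore $Q(f,g)\geqslant1/(4AB)$, and Theorem \ref{thmMain} is proved. \qed

\begin{remark}
The same two steps prove Theorem \ref{thmWhole}. One replaces both domains by $\Rset^n$ and, accordingly, $n-1$ by $n$.
\end{remark}

\section{An upper estimate for the best constant: Proof of Proposition \ref{propUpper}}

Let $K=\max\{1,2^{\lambda-2}\}$. The Cauchy--Schwarz inequality gives $|x-y|^2\leqslant(1+|x|^2)(1+|y|^2)$, and $(1+t^2)^{\lambda/2}\leqslant K^{1/2}(1+t^\lambda)$ for $t\geqslant0$. Consequently,
\[
|x-y|^\lambda\leqslant K(1+|x|^\lambda)(1+|y|^\lambda).
\]
Choose $f(x)=(1+|x|^\lambda)^{-1/(1-p)}$ and $g(y)=(1+|y|^\lambda)^{-1/(1-r)}$. Then
\[
\int_{\Bd}(1+|x|^\lambda)f\,dx=A^{\frac p{1-p}}=\frac{\|f\|_p}A,\qquad
\int_{\Hs}(1+|y|^\lambda)g\,dy=B^{\frac r{1-r}}=\frac{\|g\|_r}B .
\]
It follows that $I(f,g)\leqslant K\|f\|_p\|g\|_r/(AB)$, which proves the proposition. \qed

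\section{Attainment of the best constant: Proof of Theorem \ref{thmExist}}

We begin with a compactness lemma of a standard kind.

\begin{lemma}\label{lemCompact}
Let $\Omega\subset\Rset^d$ be measurable, $s\in(0,1)$ and $\lambda>d(1/s-1)$. Put $\rho(z)=1+|z|^\lambda$, and let $h_j\geqslant0$ satisfy $\sup_j\int_\Omega\rho h_j<+\infty$. Then there is $h\geqslant0$ with $\int_\Omega\rho h<+\infty$ such that, along a subsequence,
\begin{itemize}
\item[(i)] $\|h_j\|_s\to\|h\|_s<+\infty$;
\item[(ii)] $\int_\Omega wh\leqslant\liminf_j\int_\Omega wh_j$ for every measurable $w\geqslant0$.
\end{itemize}
\end{lemma}

\begin{proof}
The functions $(\rho h_j)^s$ form a bounded sequence in the reflexive space $L^{1/s}(\Omega)$. A subsequence converges weakly to a nonnegative function, which we write as $(\rho h)^s$. The assumption on $\lambda$ ensures that $\rho^{-s}$ belongs to the dual space $L^{1/(1-s)}(\Omega)$. Testing against $\rho^{-s}$ gives (i).

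For (ii), let $m_N=\min\{w/\rho,N\}$. As $m_N$ is bounded, $(m_N\rho h_j)^s$ converges weakly to $(m_N\rho h)^s$ in $L^{1/s}(\Omega)$. By the weak lower semicontinuity of the norm,
\[
\int_\Omega m_N\rho h\leqslant\liminf_{j\to\infty}\int_\Omega m_N\rho h_j\leqslant\liminf_{j\to\infty}\int_\Omega wh_j .
\]
Now let $N\to\infty$ and use monotone convergence.
\end{proof}

The proof of the theorem has two steps.

\medskip
\noindent\textbf{Step 1}. \textit{A minimizing sequence with bounded moments.}
By Step 1 of Section \ref{secMain}, there are admissible pairs $(f_j,g_j)$ satisfying \eqref{eqNorm} with $\|f_j\|_p\|g_j\|_r\to1/\Cbest$. For each $j$ there is a point $x_j\in\Bd$ such that
\[
\int_{\Hs}|x_j-y|^\lambda g_j(y)\,dy\leqslant1,
\]
because the average of the left side over the boundary point, with respect to $f_j\,dx$, equals $1$. Translating $f_j$ and $g_j$ together, we may take $x_j=0$. Integrating $|x|^\lambda\leqslant2^\lambda(|x-y|^\lambda+|y|^\lambda)$ against $f_j(x)g_j(y)\,dx\,dy$ then gives
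\[
\int_{\Bd}|x|^\lambda f_j(x)\,dx\leqslant2^{\lambda+1}.
\]
Since $\lambda>\lambda_1$ and $\lambda>\lambda_2$, Lemma \ref{lemCompact} applies to $(f_j)$ with $s=p$ and to $(g_j)$ with $s=r$. Along a common subsequence we obtain limits $f$ and $g$, and (i) shows that
\begin{equation}\label{eqLimit}
\|f\|_p\|g\|_r=1/\Cbest .
\end{equation}

\medskip
\noindent\textbf{Step 2}. \textit{The limit is extremal.}
Write $(E_\lambda f)(y)=\int_{\Bd}|x-y|^\lambda f(x)\,dx$ and $w_k=\inf_{j\geqslant k}E_\lambda f_j$. Applying (ii) to $(f_j)$ with $w(x)=|x-y|^\lambda$ gives $E_\lambda f\leqslant\lim_k w_k$ at every $y$. Applying (ii) to $(g_j)$ with $w=w_k$ gives
\[
\int_{\Hs}w_kg\,dy\leqslant\liminf_{j\to\infty}\int_{\Hs}w_kg_j\,dy\leqslant\liminf_{j\to\infty}I(f_j,g_j)=1 .
\]
The sequence $(w_k)$ is nondecreasing, so monotone convergence yields $I(f,g)\leqslant1$. In view of \eqref{eqLimit}, equality holds in \eqref{eqMain}. Dividing $f$ by $\|f\|_p$ and $g$ by $\|g\|_r$ finishes the proof. \qed

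\begin{remark}
The existence result in \cite{NN17} is phrased for the equivalent inequality
\[
\|E_\lambda f\|_q\geqslant\Cbest\|f\|_p,\qquad q=r/(r-1)<0.
\]
This inequality follows from \eqref{eqMain} by taking $g=(E_\lambda f)^{q-1}$ on a compact subset of $\Hs$, and $g=0$ elsewhere, and then exhausting $\Hs$. For the pair constructed above, $E_\lambda f$ is positive and finite, and \eqref{eqHolder} with $h=g$ and $w=E_\lambda f$ gives $\|E_\lambda f\|_q\|g\|_r\leqslant I(f,g)$. Hence the same $f$ is extremal in this formulation.
\end{remark}

\begin{thebibliography}{CDDFH19}

\bibitem[Bec15]{Bec15}
\textsc{W. Beckner},
Functionals for multilinear fractional embedding,
\textit{Acta Math. Sin. (Engl. Ser.)} \textbf{31} (2015), pp. 1--28.

\bibitem[Car34]{Car34}
\textsc{F. Carlson},
Une in\'egalit\'e,
\textit{Ark. Mat. Astr. Fys.} \textbf{25B} (1934), pp. 1--5.

\bibitem[CDDFH19]{CDDFH19}
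\textsc{J.A. Carrillo, M.G. Delgadino, J. Dolbeault, R.L. Frank, F. Hoffmann},
Reverse Hardy--Littlewood--Sobolev inequalities,
\textit{J. Math. Pures Appl.} \textbf{132} (2019), pp. 133--165.

\bibitem[CLT19]{CLT19}
\textsc{L. Chen, G. Lu, C. Tao},
Reverse Stein--Weiss inequalities on the upper half space and the existence of their extremals,
\textit{Adv. Nonlinear Stud.} \textbf{19} (2019), pp. 475--494.

\bibitem[DHM23]{DHM23}
\textsc{J. Dou, Y. Hu, J. Ma},
Reversed Hardy--Littlewood--Sobolev inequalities with vertical weights on the upper half space,
arXiv:2311.03933.

\bibitem[DZ15]{DZ15}
\textsc{J. Dou, M. Zhu},
Reversed Hardy--Littlewood--Sobolev inequality,
\textit{Int. Math. Res. Not.} (2015), no. 19, pp. 9696--9726.

\bibitem[DZ15h]{DZ15h}
\textsc{J. Dou, M. Zhu},
Sharp Hardy--Littlewood--Sobolev inequality on the upper half space,
\textit{Int. Math. Res. Not.} (2015), no. 3, pp. 651--687.

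\bibitem[GPX26]{GPX26}
\textsc{Q. Guo, Z. Pu, J. Xia},
Some reverse Hardy--Littlewood--Sobolev type inequalities,
arXiv:2608.11818.

\bibitem[Har36]{Har36}
\textsc{G.H. Hardy},
A note on two inequalities,
\textit{J. London Math. Soc.} \textbf{11} (1936), pp. 167--170.

\bibitem[HL28]{HL28}
\textsc{G.H. Hardy, J.E. Littlewood},
Some properties of fractional integrals. I,
\textit{Math. Z.} \textbf{27} (1928), pp. 565--606.

\bibitem[HT26]{HT26}
\textsc{L. Huang, H. Tang},
Sharp weighted bounds for reverse fractional integral operators,
arXiv:2611.15075.

\bibitem[Lev48]{Lev48}
\textsc{V.I. Levin},
Exact constants in inequalities of the Carlson type,
\textit{Dokl. Akad. Nauk SSSR} \textbf{59} (1948), pp. 635--638.

\bibitem[Lie83]{Lie83}
\textsc{E.H. Lieb},
Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities,
\textit{Ann. of Math.} \textbf{118} (1983), pp. 349--374.

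\bibitem[NN17]{NN17}
\textsc{Q.A. Ng\^o, V.H. Nguyen},
Sharp reversed Hardy--Littlewood--Sobolev inequality on the half space $\Hs$,
\textit{Int. Math. Res. Not.} (2017), no. 20, pp. 6187--6230; arXiv:1510.04680.

\bibitem[NN17a]{NN17a}
\textsc{Q.A. Ng\^o, V.H. Nguyen},
Sharp reversed Hardy--Littlewood--Sobolev inequality on $\Rset^n$,
\textit{Israel J. Math.} \textbf{220} (2017), pp. 189--223.

\bibitem[Sob38]{Sob38}
\textsc{S.L. Sobolev},
On a theorem of functional analysis,
\textit{Mat. Sb. (N.S.)} \textbf{4} (1938), pp. 471--497.

\end{thebibliography}
\end{document}
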